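\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\si}{{\mathfrak S}_{\mathbb N}}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\Prob}{\operatorname{Prob}}

\title{A Thoma theorem for Young subgroups\\ of the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study traces on the Hecke algebra of a Young subgroup of the infinite symmetric
group with finite blocks of arbitrary sizes $a_1,a_2,\ldots$. These traces are the
central measures on infinite semistandard tableaux of weight $a$. They give
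representations with a finite commutant, one of which is the induced representation.
We prove that, for every sequence $a$, each faithful extreme trace comes from a
Thoma character. A Thoma parameter $\om$ with all $h_k(\om)>0$ gives an extreme trace
if and only if $\sum_j h_{a_j+1}(\om)/h_{a_j}(\om)=\infty$. An arbitrary ergodic
central measure splits into independent groups of columns, each of which is finite,
of Thoma type, or frozen. This gives the complete list of extreme traces if the
sizes are bounded or if infinitely many of them are repeated infinitely often.
Frozen groups of columns, which may occur in the other cases, are not classified.
\end{abstract}

\tableofcontents

\section{Introduction}

The representations of the infinite symmetric group $\si$ induced from Young
subgroups were studied systematically by Tsilevich and Vershik \cite{TV}. A partition
of $\mathbb N$ with finitely many finite blocks gives a finite sum of irreducible
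representations. For a {\it small} partition, one with infinitely many finite blocks,
they found factors of type II$_\infty$ with commutants of type II$_1$. They pointed out
that representations of this kind had not been classified, and they singled out the
passage between a representation and its spectral measure on Young tableaux as the
main problem of the theory.

For the partition into singletons the picture is classical. The induced
representation is the regular one, and its spectral measure is the Plancherel measure.
It is one member of the family of finite factor representations, which were listed by
Thoma \cite{Thoma} and identified by Vershik and Kerov \cite{VK} with the ergodic
central measures on standard tableaux. Our aim is to find the corresponding family for
an arbitrary partition $\Pi$ into finite blocks, of sizes $a_1,a_2,\ldots$.

The group algebra is now replaced by the {\it Hecke algebra} of the Young subgroup
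$\Sg_\Pi$. It is also the Hecke algebra of the locally compact group $G_\Pi$ of all
permutations that preserve all but finitely many blocks (for such groups, see
\cite{Willis}). Its traces correspond to central measures on infinite
{\it semistandard} tableaux containing the letter $j$ exactly $a_j$ times. Every such
measure is the spectral measure of an $\Sg_\Pi$-fixed cyclic vector in a representation
of $\si$ with a finite commutant. Averaging a Thoma character over the Young subgroup
gives a central measure $M_\om$, where $\om$ is the Thoma parameter, and the induced
representation is obtained from the regular character. This raises two questions.

1) (Completeness). Are there other ergodic central measures?

2) (Ergodicity). Which of the measures $M_\om$ are ergodic, that is, give factors?

The answer to the first question is that {\it for every sequence of block sizes,
every ergodic central measure of full support is one of the $M_\om$}. The answer to
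the second one depends on the sizes: if all $h_k(\om)$ are positive, then $M_\om$ is
ergodic exactly when
\begin{equation}\label{div}
\sum_{j=1}^\infty\frac{h_{a_j+1}(\om)}{h_{a_j}(\om)}=\infty .
\end{equation}
Here $h_k$ are the complete symmetric functions. We also describe the structure of the
ergodic measures that do not have full support. The tableau is then cut by vertical
lines into independent pieces. Each piece ranges over a finite set, or is governed by a
Thoma parameter, or is {\it frozen}, which means that it has infinitely many columns
and each of them contains almost all letters. Frozen pieces do not occur if only finitely
many blocks have a size of finite multiplicity, as is assumed in \cite[Theorem~3]{TV}.
For these partitions the classification is therefore complete. In general, we reduce
the classification to that of frozen measures, and we leave the latter open.

The usual way to Thoma's theorem is to prove first that an extreme trace is
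multiplicative. This is done by moving a permutation to infinity by conjugation, or by
the Kerov--Vershik ring theorem \cite{KV} (see \cite{Saf} for its semifinite version,
and \cite{LT} for tensor powers of a fixed representation of a Lie algebra). Both
arguments need infinitely many copies of the same block. If the $a_j$ are distinct, no
two blocks can be exchanged and the ring structure is lost. The ergodic method of
\cite{VK} would require the asymptotics of ratios of Kostka numbers for arbitrary
weights. We prove multiplicativity in a different way. The main step is to show that
deleting one letter from a random tableau preserves ergodicity as soon as the first
column misses infinitely many letters. It combines a martingale argument with a
dimension count based on a Jucys--Murphy element. The description of multiplicative
functionals, due to Edrei and Thoma, is then used as a known result.

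The deletion is a version of the jeu de taquin, which was studied on infinite standard
tableaux by Romik and \'Sniady \cite{RS}; we use it in the form of Fomin's local rules
\cite{Fomin}. Frozen measures resemble the boundary points of Gorin's
$q$-Gelfand--Tsetlin graph \cite{Gorin}, where, however, the weight of the tableau is
not fixed. Representations related to Young subgroups with infinite blocks were
classified by Nessonov \cite{Nes}. For the factoriality of regular representations of
totally disconnected groups, see Morando \cite{Mor}.

The plan is the following. Section~\ref{sec:def} contains the definitions and the
correspondence between measures and representations. In Sec.~\ref{sec:main}, we
answer the two questions above. Section~\ref{sec:cuts} deals with arbitrary ergodic
measures, and Sec.~\ref{sec:ex} contains examples.

\section{Young subgroups and central measures}
\label{sec:def}

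We denote by $\ell_k(\la)$ the length of the $k$th column of a Young diagram $\la$.
We write $\mu\nearrow\la$ if $\la/\mu$ is one cell, and $\mu\prec\la$ if it is a
horizontal strip. As usual, $s_\la$, $h_k$, and $p_k$ are the Schur functions, the
complete symmetric functions, and the power sums, and $K_{\la/\mu,c}$ is the number of
semistandard tableaux of shape $\la/\mu$ and weight $c$ (see \cite[Chap.~I]{Mac}).
For symmetric functions, $f\le g$ means that $g-f$ is a nonnegative combination of Schur
functions. Recall that $h_{b_1}h_{b_2}\cdots\le h_{c_1}h_{c_2}\cdots$ if the partition
formed by the $b_j$ dominates the one formed by the $c_j$.

Let $a=(a_1,a_2,\ldots)$ be a sequence of positive integers, called a {\it weight}.
In auxiliary weights we also allow zeros. Put
$$
A_n=a_1+\ldots+a_n,\qquad h_{a,n}=h_{a_1}\cdots h_{a_n}=\sum_\la K^a_n(\la)s_\la,
\qquad \Y_n(a)=\{\la: K_n^a(\la)>0\}.
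$$
An infinite tableau of weight $a$ is a sequence
$t=(\emptyset=t_0\prec t_1\prec\ldots)$ with $|t_n|=A_n$; the cells of $t_j/t_{j-1}$
carry the letter $j$. Let $T(a)$ be the space of such tableaux, and $T_q(a)$ the
subspace of those with at most $q$ columns, so that $T_\infty(a)=T(a)$.
Two tableaux are tail-equivalent if they have the same $t_n$ for large $n$.

\begin{definition}
A probability measure $M$ on $T(a)$ is {\em central} if the probability of an initial
segment $(t_0,\ldots,t_n)$ depends only on $t_n$. It is {\em ergodic} if all tail
events have probability $0$ or $1$.
\end{definition}

Denote the probability of such a segment by $\ph_n(t_n)$. We extend $\ph_n$ linearly
to the span of the $s_\la$, $\la\in\Y_n(a)$, by putting $\ph_n(s_\la)=\ph_n(\la)$. By
the Pieri rule, $\ph$ is {\it harmonic}:
$$
\ph_n(f)=\ph_{n+1}(fh_{a_{n+1}}).
$$
Conversely, a nonzero nonnegative harmonic function, even if given only for large $n$,
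defines a central measure after normalization. We use the standard facts that a
central measure is Markov, that it is a mixture of ergodic central measures, and that it
is ergodic if and only if $\ph$ is {\it extreme}, that is, every harmonic $\psi$ with
$0\le\psi\le\ph$ is proportional to $\ph$ (see, e.g., \cite{BO}).

\begin{definition}
The $k$th {\em defect} of a diagram $\la$ with $A_n$ cells is
$$
D_k(\la)=D_k^a(\la)=\sum_{j\le n}\min(a_j,k)-\ell_1(\la)-\ldots-\ell_k(\la).
$$
\end{definition}

By the dominance criterion, $\la\in\Y_n(a)$ if and only if all defects of $\la$ are
nonnegative. The letter $j$ occurs at most $\min(a_j,k)$ times in the first $k$
columns. Hence $D_k(t_n)$ does not decrease with $n$, and we denote its limit by
$D_k(t)\le\infty$. For example, $D_1(t)$ is the number of letters missing from the first
column. Under an ergodic measure, each $D_k(t)$ is almost surely a constant $D_k$.

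Let $\Omega$ be the Thoma simplex. Its points are the pairs $\om=(\alpha,\beta)$ of
nonincreasing sequences of nonnegative numbers with
$\gamma=1-\sum(\alpha_i+\beta_i)\ge0$. The {\it Edrei--Thoma theorem}
\cite{Edrei,Thoma,BO} says that the real homomorphisms of the ring of symmetric functions
that send $h_1$ to $1$ and are nonnegative on all $s_\la$ correspond bijectively to the
points of $\Omega$, by the formula
\begin{equation}\label{ET}
\sum_{k\ge0}h_k(\om)z^k=e^{\gamma z}\prod_i\frac{1+\beta_iz}{1-\alpha_iz}.
\end{equation}
We call $w=\sup\{k:h_k(\om)>0\}$ the {\it width} of $\om$. We have $h_k(\om)>0$ for
all finite $k\le w$. If $w<\infty$, then $\alpha=0$, $\gamma=0$, exactly $w$ of the
$\beta_i$ are nonzero, and $s_\la(\om)=0$ for all $\la$ with more than $w$ columns.

\begin{definition}
Suppose that the width of $\om$ is at least $\sup a_j$. The {\em Thoma measure}
$M_\om$ is the central measure on $T(a)$ with
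$$
\ph_n(\la)=\frac{s_\la(\om)}{h_{a_1}(\om)\cdots h_{a_n}(\om)}.
$$
\end{definition}

Let us explain the relation to representations. Let $\Pi=(B_1,B_2,\ldots)$ be the
partition of $\mathbb N$ into consecutive intervals of lengths $a_j$. Let
$e_n\in{\mathbb C}[\Sg_{A_n}]$ be the average over the subgroup
$\Sg_{\Pi_n}=\Sg_{B_1}\times\ldots\times\Sg_{B_n}$. The Hecke algebra $\Hk_\Pi$ is the
inductive limit of the algebras $e_n{\mathbb C}[\Sg_{A_n}]e_n$ under the maps
$x\mapsto xe_{n+1}$. By Young's rule, the $n$th algebra is the sum of matrix algebras
of sizes $K^a_n(\la)$, and the branching is given by $\prec$. Thus normalized positive
traces $\tau$ on $\Hk_\Pi$ correspond to central measures $M$, with $\ph_n(\la)$ being the
trace of a minimal projection. Faithful traces correspond to measures of full support.

The function $\Phi(g)=\tau(e_nge_n)$, $g\in\Sg_{A_n}$, is positive definite on $\si$. It
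defines a representation $I_\Pi^M$ with an $\Sg_\Pi$-fixed cyclic vector $\xi$, and the
spectral measure of $\xi$ with respect to the centers of the algebras
${\mathbb C}[\Sg_{A_n}]$ is $M$. Let $\mathfrak A$ be the von Neumann algebra of this
representation, and $e\in\mathfrak A$ the limit of the images of $e_n$. The range of $e$
contains $\xi$, so $\mathfrak A'$ is isomorphic to the commutant of $e\mathfrak Ae$. The
latter algebra is generated by the GNS representation of $(\Hk_\Pi,\tau)$. Hence
{\it $\mathfrak A'$ is finite, and $I_\Pi^M$ is a factor representation if and only if $M$
is ergodic}. For $M=M_\om$ we obtain
\begin{equation}\label{sph}
\Phi(g)=\frac{\sum_{h\in\Sg_{\Pi_n}}\chi_\om(gh)}{\sum_{h\in\Sg_{\Pi_n}}\chi_\om(h)},
\qquad g\in\Sg_{A_n},
\end{equation}
where $\chi_\om$ is the Thoma character. If $\gamma=1$, this is the indicator function
of $\Sg_\Pi$, and $I_\Pi^M$ is the induced representation $I_\Pi$.

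\section{Nondegenerate central measures}
\label{sec:main}

\subsection{Infinite defects lead to Thoma measures}

The main case is that of $T(a)$, but in Sec.~\ref{sec:cuts} we will also need tableaux
with a bounded number of columns. So let $2\le q\le\infty$, and assume that
$a_j\le q$ for all $j$. A central measure on $T_q(a)$ is called {\it nondegenerate} if
almost surely $D_k(t)=\infty$ for all $1\le k<q$.

\begin{theorem}\label{th:main}
{\rm (a)} Every ergodic nondegenerate central measure on $T_q(a)$ is the Thoma measure
$M_\om$ for a unique $\om$ of width $q$.

{\rm (b)} Let $\om$ have width $q$. The measure $M_\om$ is ergodic and nondegenerate if
and only if the series {\rm(\ref{div})} diverges.
\end{theorem}

The proof occupies Secs.~\ref{sec:ineq}--\ref{sec:b}. First we state what the theorem
gives for $q=\infty$.

\begin{corollary}\label{cor:main}
Let $\Pi$ be an arbitrary partition into finite blocks.

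{\rm (a)} An ergodic central measure that gives positive probability to every one-row
diagram $(A_n)$ is a Thoma measure.

{\rm (b)} If $\om$ has infinite width, then {\rm(\ref{sph})} defines a factor
representation if and only if {\rm(\ref{div})} holds.

{\rm (c)} The faithful extreme traces on $\Hk_\Pi$ are in bijection with the points
$\om\in\Omega$ that satisfy {\rm(\ref{div})} and have either $\gamma>0$ or infinitely
many nonzero coordinates.
\end{corollary}

\begin{proof}
The $k$th defect of the one-row diagram $(A_n)$ is at least $n-k$. So an ergodic measure
that charges all these diagrams is nondegenerate, which gives (a) and (b). It is well
known that all $s_\la(\om)$ are positive if $\gamma>0$ or infinitely many coordinates are
nonzero, and that otherwise $s_\la(\om)=0$ for all $\la$ containing a large enough square.
Merging the blocks into long rows, we find such diagrams in $\Y_n(a)$ for large $n$.
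This gives (c).
\end{proof}

\subsection{An inequality for Kostka numbers}
\label{sec:ineq}

In this and the next subsection, we adjoin to $a$ a letter $0$ of multiplicity one.
A tableau of weight $(1,a)$ is a sequence $t_0\prec t_1\prec\ldots$ with $|t_n|=A_n+1$.
The following lemma says that a singleton can be absorbed by the last blocks, provided
that there are at least as many of them as there are rows. In it, the $a_j$ may vanish.

\begin{lemma}\label{l:rank}
Let $0\le n<N$, and let $\La$ be a diagram with $A_N+1$ cells and $\ell_1(\La)\le N-n$.
Let $U$ be a set of tableaux of shape $\La$ and weight $(1,a_1,\ldots,a_N)$. Denote by
$E_j(U)$ the set of pairs $\mu\prec\la$ such that $\mu\nearrow t_{j-1}$ and $\la=t_j$
for some $t\in U$. Then
$$
|U|\le\sum_{j=n+1}^N\ \sum_{(\mu,\la)\in E_j(U)}K^a_{j-1}(\mu)\,
K_{\La/\la,(a_{j+1},\ldots,a_N)}.
$$
\end{lemma}

\begin{proof}
Consider the irreducible representation $\pi_\La$ of the symmetric group on
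$\{0\}\cup B_1\cup\ldots\cup B_N$. Let $V$ be the space of its $\Sg_{\Pi_N}$-fixed
vectors. Denote by $Q_j^\la$ the central idempotents of the symmetric group on
$\{0\}\cup B_1\cup\ldots\cup B_j$, and by $R_j^\mu$ those of the symmetric group on
$B_1\cup\ldots\cup B_j$. Let $P_j$ be the average over the symmetric group on
$\{0\}\cup B_j$. All these operators preserve $V$. By Young's rule, $V$ has a basis $v_t$
indexed by the tableaux of shape $\La$, with $Q_j^{t_j}v_t=v_t$ for all $j$.

We claim that the map $v\mapsto(P_{n+1}v,\ldots,P_Nv)$ is injective on $V$. For $v\in V$,
$$
(a_j+1)P_jv=v+\sum_{y\in B_j}(0\,y)v .
$$
So a vector in the kernel satisfies $Xv=-(N-n)v$, where $X$ is the sum of the
transpositions $(0\,y)$ over $y\in B_{n+1}\cup\ldots\cup B_N$. But $X$ is conjugate to a
Jucys--Murphy element, and hence its eigenvalues are contents of cells of $\La$
\cite{VO}. These are at least $1-\ell_1(\La)>-(N-n)$. Thus $v=0$.

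By the branching rule, $v_t=\sum_{\mu\nearrow t_{j-1}}R_{j-1}^\mu Q_j^{t_j}v_t$. The
operator $P_j$ commutes with $R_{j-1}^\mu$ and $Q_j^\la$, and $P_jV$ is the space of
fixed vectors of the Young subgroup in which $0$ is joined to $B_j$. Therefore, the space
$R_{j-1}^\mu Q_j^\la P_jV$ is zero unless $\mu\prec\la$, and in that case its dimension is
$K^a_{j-1}(\mu)K_{\La/\la,(a_{j+1},\ldots,a_N)}$. For $t\in U$, the vector $P_jv_t$ lies in the
sum of these spaces over $E_j(U)$. It remains to compare dimensions.
\end{proof}

Take for $U$ the set of all tableaux, and denote by $\varepsilon_j$ the $j$th unit vector.
For any finite weight $c=(c_1,\ldots,c_N)$ we obtain
\begin{equation}\label{kostka}
K_{\La/\rho,(1,c)}\le\sum_{j=n+1}^NK_{\La/\rho,\,c+\varepsilon_j}
\qquad\mbox{if }\ \ell_1(\La)\le N-n .
\end{equation}
Here the case $\rho\ne\emptyset$ follows from the case $\rho=\emptyset$, because $s_{\La/\rho}$
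is a sum of Schur functions of subdiagrams of $\La$.

\subsection{Deleting a singleton preserves ergodicity}

Let $M$ be a central measure on $T(1,a)$ with harmonic function $\ph$. The function
$\psi_n(\mu)=\ph_n(h_1s_\mu)$ is harmonic for the weight $a$. Denote the corresponding
measure on $T(a)$ by $\partial M$.

\begin{proposition}\label{prop:del}
If $M$ is ergodic and $n-\ell_1(t_n)\to\infty$ almost surely, then $\partial M$ has the
same two properties.
\end{proposition}

\begin{proof}
{\it Step 1. A coupling.} Let $|\la|=|\mu|+a_j+1$. Since $h_1$ and $h_{a_j}$ commute, the sets
$$
\{\rho:\mu\nearrow\rho\prec\la\}\qquad\mbox{and}\qquad
\Sigma(\mu,\la)=\{\sigma:\mu\prec\sigma\nearrow\la\}
$$
have the same cardinality. Fix a bijection between them for every pair $(\mu,\la)$. Given
$t\in T(1,a)$, put $u_0=\emptyset$, and let $u_j$ be the image of $t_{j-1}$ under the
bijection for the pair $(u_{j-1},t_j)$. The map
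$(t_0,\ldots,t_n)\mapsto(u_0,\ldots,u_n;t_n)$ is a bijection onto the set of pairs formed
by a tableau of weight $(a_1,\ldots,a_n)$ and a diagram $t_n$ with $u_n\nearrow t_n$.
Hence $u$ has the distribution $\partial M$, and
\begin{equation}\label{joint}
M(u_{j-1}=\mu,\ u_j=\sigma,\ t_j=\la)=K^a_{j-1}(\mu)\ph_j(\la)
\qquad\mbox{for every }\sigma\in\Sigma(\mu,\la).
\end{equation}
Since $u_n\subset t_n$, we have $n-\ell_1(u_n)\to\infty$.

Suppose that $u$ has a tail event $Z$ with $0<M(Z)<1$. Put
$\zeta_j(\sigma)=M(Z\mid u_j=\sigma)$, and $\zeta_j(\sigma)=0$ if the condition has
probability zero. By the Markov property, $\zeta_j(u_j)$ is a bounded martingale, and it
converges almost surely to the indicator of $Z$. Its increments are square summable in
the mean, so that
$$
\sum_j\eta_j<\infty,\qquad\mbox{where }\
\eta_j=M\big(|\zeta_j(u_j)-\zeta_{j-1}(u_{j-1})|\ge1/6\big).
$$
For a possible $j$th step $\rho\prec\la$ of $t$, put
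$C(\rho,\la)=\{\sigma:\rho\subset\sigma\nearrow\la\}$. This set is nonempty, since
$a_j\ge1$. Call the step {\it mixed} if $\zeta_j$ takes on $C(\rho,\la)$ both a value
$\ge2/3$ and a value $\le1/3$.

\smallskip
{\it Step 2. Almost surely, all but finitely many steps of $t$ are mixed.}
If $\mu\nearrow\rho\prec\la$, then at least half of the elements of $\Sigma(\mu,\la)$
belong to $C(\rho,\la)$. Indeed, if $\la/\mu$ is a horizontal strip, then
$\Sigma(\mu,\la)$ consists of $C(\rho,\la)$ and at most one more diagram. Otherwise,
$\la/\mu$ has a column with two cells, the upper of which is $\rho/\mu$. The only element of
$\Sigma(\mu,\la)$ is then obtained by deleting the lower cell, and it lies in $C(\rho,\la)$.

Consider the event that $\zeta_{j-1}(u_{j-1})\ge5/6$ while $\zeta_j<2/3$ on all of
$C(t_{j-1},t_j)$. By (\ref{joint}), given $(u_{j-1},t_j)=(\mu,\la)$, the diagram $u_j$ is
uniform on $\Sigma(\mu,\la)$. So, given any pair $(\mu,\la)$ compatible with our event,
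the martingale jumps by at least $1/6$ with probability at least $1/2$. Thus the event has
probability at most $2\eta_j$. By the Borel--Cantelli lemma, almost surely on $Z$ the
following holds: for all large $j$, the set $C(t_{j-1},t_j)$ contains a diagram with
$\zeta_j\ge2/3$. This is a tail event for $t$. Its probability is positive, and hence
equals $1$. The same argument applies to $1-\zeta_j$ and the complement of $Z$.

\smallskip
{\it Step 3. The contradiction.} Let $G_j$ be the set of pairs $\mu\prec\la$ for which
there is a mixed $j$th step $\rho\prec\la$ with $\mu\nearrow\rho$. For such a pair,
$C(\rho,\la)\subset\Sigma(\mu,\la)$. So some $\sigma\in\Sigma(\mu,\la)$ satisfies
$|\zeta_j(\sigma)-\zeta_{j-1}(\mu)|\ge1/6$, and (\ref{joint}) gives
$$
\sum_{(\mu,\la)\in G_j}K^a_{j-1}(\mu)\ph_j(\la)\le\eta_j .
$$
Let $\ell_1(\La)\le N-n$, and apply Lemma~\ref{l:rank} to the set $U$ of tableaux of shape
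$\La$ whose steps $n+1,\ldots,N$ are all mixed. Then $E_j(U)\subset G_j$. Multiply the
inequality by $\ph_N(\La)$ and sum over $\La$. By harmonicity, we get
$$
M\big(\mbox{the steps }n+1,\ldots,N\mbox{ are mixed and }\ell_1(t_N)\le N-n\big)
\le\sum_{j>n}\eta_j .
$$
Now let $N\to\infty$, and then $n\to\infty$. The left-hand side tends to $1$, by Step~2
and the assumption on $\ell_1$. The right-hand side tends to $0$.
\end{proof}

\subsection{Multiplicativity: proof of Theorem~\ref{th:main}(a)}

Let $M$ be an ergodic nondegenerate central measure on $T_q(a)$ with harmonic function
$\ph$. Its weight need not contain singletons, so we begin by creating them.

\smallskip
{\it Step 1. Splittings.} A {\it $k$-modification} of $a$ is a sequence $c$ of integers
$0\le c_j\le q$ such that $c_j=a_j$ for large $j$ and $\sum(a_j-c_j)=k$. A
{\it $k$-splitting} is a $0$-modification $b$ with positive terms such that
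$b_1=\ldots=b_k=1$ and $h_{b,n}\le h_{a,n}$ for large $n$.

Splittings exist for every $k$. Indeed, let $b_1\le\ldots\le b_m\le q$ be positive integers with
sum $A_m$, at most one of which differs from $1$ and $q$, and let $b_j=a_j$ for $j>m$.
The $i$ largest of $b_1,\ldots,b_m$ add up to $\min(iq,A_m-m+i)$, so these numbers dominate
$a_1,\ldots,a_m$. If $q=\infty$, there are at least $m-1$ ones among them. If $q<\infty$,
then infinitely many $a_j$ are less than $q$, since otherwise $D_1$ would be finite. In
both cases the number of ones tends to infinity with $m$.

\smallskip
{\it Step 2. Comparison of modifications.} Let $c$ and $d$ be $k$-modifications. Let
$f\ge0$ be of degree $k$, with $fh_{c,n}\le h_{a,n}$ for large $n$. We claim that
\begin{equation}\label{comp}
\sum_{\mu\in\Y_n(c)\setminus\Y_n(d)}K_n^c(\mu)\,\ph_n(fs_\mu)\to0
\qquad\mbox{as }n\to\infty .
\end{equation}
Let $i_0\le q$ be a finite upper bound for the terms of $c$ and $d$ at the places where
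they differ. For large $n$, we have $D_i^c=D_i^d$ for all $i\ge i_0$. So every $\mu$ in the
sum has $D_i^d(\mu)<0$ for some $i<i_0$. Every $\la\supset\mu$ with $A_n$ cells then has
$D_i^a(\la)\le L=\sum|a_j-d_j|$. Hence the sum does not exceed the probability that
$D_i^a(t_n)\le L$ for some $i<i_0$. This probability tends to zero by nondegeneracy.

\smallskip
{\it Step 3. Factorization.} Let $b$ be a $k$-splitting. For large $n$, we have
$\Y_n(b)\subset\Y_n(a)$, and the restrictions of $\ph_n$ to $\Y_n(b)$ form a harmonic
function for the weight $b$. It is nonzero, since $M(t_n\in\Y_n(b))\to1$ by (\ref{comp})
applied to $f=1$ and the pair $a,b$. Under the corresponding measure on $T(b)$, the
distribution of $(t_m,t_{m+1},\ldots)$ for large $m$ has a density with respect to its
distribution under $M$, proportional to $K^b_m(t_m)/K_m^a(t_m)$. So this measure is
ergodic and satisfies $n-\ell_1(t_n)\to\infty$.

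Let $c$ be obtained from $b$ by replacing the first $k$ terms with zeros. Applying
Proposition~\ref{prop:del} $k$ times, we see that the harmonic function
$\mu\mapsto\ph_n(h_1^ks_\mu)$ on the sets $\Y_n(c)$ is extreme. For every diagram $\kappa$ with
$k$ cells, it majorizes the harmonic function $\mu\mapsto\ph_n(s_\kappa s_\mu)$. Hence there
is a linear functional $\chi_k$ on symmetric functions of degree $k$, nonnegative on Schur
functions, such that for large $n$
\begin{equation}\label{fact}
\ph_n(fs_\mu)=\chi_k(f)\,\ph_n(h_1^ks_\mu),\qquad \deg f=k,\quad\mu\in\Y_n(c).
\end{equation}

The functional $\chi_k$ does not depend on $b$. Indeed, let $d$ be obtained in the same way
from another $k$-splitting. The sum of $K_n^c(\mu)\ph_n(h_1^ks_\mu)$ over $\Y_n(c)$ is the
positive constant $\ph_n(h_{b,n})$. By (\ref{comp}), there is a diagram
$\mu\in\Y_n(c)\cap\Y_n(d)$ with $\ph_n(h_1^ks_\mu)>0$, and (\ref{fact}) for this $\mu$
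determines $\chi_k$.

Now let $\deg f=k$ and $\deg g=l$. Take a $(k+l)$-splitting $b$, and put
$H=h_{b_{k+l+1}}\cdots h_{b_n}$. Since $b$ is also a $k$-splitting and an $l$-splitting,
(\ref{fact}) gives
$$
\chi_{k+l}(fg)\,\ph_n(h_{b,n})=\ph_n(fgH)=\chi_k(f)\,\ph_n(h_1^kgH)
=\chi_k(f)\chi_l(g)\,\ph_n(h_{b,n}).
$$
Thus the $\chi_k$ form a ring homomorphism. By the Edrei--Thoma theorem, there is
$\om\in\Omega$ with $\chi_k(f)=f(\om)$ for all $k$ and $f$.

\smallskip
{\it Step 4. Return to the original weight.} Fix $m$, and put $k=A_m$. Let $d$ be obtained
from $a$ by replacing the first $m$ terms with zeros, and let $c$ be as in Step~3.
For $\kappa\in\Y_m(a)$, we have $s_\kappa h_{d,n}\le h_{a,n}$. By harmonicity,
(\ref{comp}), and (\ref{fact}),
$$
\ph_m(\kappa)=\sum_{\mu\in\Y_n(d)}K_n^d(\mu)\ph_n(s_\kappa s_\mu)=s_\kappa(\om)\,C_n+o(1),
\qquad
C_n=\sum_{\mu\in\Y_n(d)\cap\Y_n(c)}K_n^d(\mu)\ph_n(h_1^ks_\mu).
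$$
Multiplying by $K_m^a(\kappa)$ and summing over $\kappa$, we get $1=h_{a,m}(\om)C_n+o(1)$.
Therefore, $h_{a,m}(\om)>0$ and $\ph_m(\kappa)=s_\kappa(\om)/h_{a,m}(\om)$. So $M=M_\om$.

If $q<\infty$, then (\ref{fact}) with $f=h_{q+1}$ shows that $h_{q+1}(\om)=0$. If the width
$w$ of $\om$ were less than $q$, then $M_\om$ would be concentrated on $T_w(a)$, where
$D_w=0$. Hence $w=q$. The uniqueness of $\om$ is proved at the end of the next subsection.

\subsection{The ergodicity criterion: proof of Theorem~\ref{th:main}(b)}
\label{sec:b}

Let $\om$ have width $q$, and put $r_k=h_{k+1}(\om)/h_k(\om)$.

\smallskip
{\it Necessity.} Multiply (\ref{kostka}) for $\rho=\emptyset$ and $c=(a_1,\ldots,a_N)$ by
$s_\La(\om)/h_{a,N}(\om)$, and sum over all $\La$ with $\ell_1(\La)\le N-n$. Since adding
a cell lengthens the first column by at most one, we obtain
$$
M_\om\big(\ell_1(t_N)<N-n\big)\le\sum_{j>n}r_{a_j}.
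$$
If $D_1(t)=\infty$ almost surely, the left-hand side tends to $1$ as $N\to\infty$. So every
tail of the series (\ref{div}) is at least $1$, and the series diverges.

\smallskip
For the converse, we estimate the probability that the first column contains all letters.

\begin{lemma}\label{l:full}
For positive integers $c_1,\ldots,c_N\le q$, let
$F(c)=\sum_{\ell_1(\la)=N}K_{\la,c}\,s_\la$. Then
$$
\frac{F(c)(\om)}{h_{c,N}(\om)}\le\frac1{r_{c_1-1}}\prod_{i=2}^N(1-r_{c_i}).
$$
\end{lemma}

\begin{proof}
The function $F$ is symmetric in the $c_i$. For any sequence $c$ of $N\ge0$ positive
integers and any $k\ge1$,
\begin{equation}\label{col}
h_kF(c,1)=F(c,k,1)+F(c,k+1)\le h_1F(c,k).
\end{equation}
To prove the equality, order the weight as $(1,c,k)$, with letters $0,\ldots,N+1$. The
left-hand side enumerates the tableaux whose first column contains $0,\ldots,N$. Those in
which it also contains $N+1$ give $F(c,k,1)$. In the others, replace the first column
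$0,\ldots,N$ by $1,\ldots,N+1$. This is a bijection onto the tableaux enumerated by
$F(c,k+1)$, because in both cases the remaining columns form an arbitrary tableau in the
letters $1,\ldots,N+1$ of one and the same weight.

Next, $h_1F(c,k)$ enumerates the tableaux of weight $(c,k,1)$ whose first column contains
$1,\ldots,N+1$. Those in which it also contains $N+2$ give $F(c,k,1)$. The others include
all tableaux enumerated by $F(c,k+1)$, with the rightmost letter $N+1$ renamed $N+2$. This
proves the inequality.

Now evaluate all functions at $\om$, where $h_1=1$. By (\ref{col}) with $k+1$ in place of
$k$, we have $F(c,k+1)\ge h_{k+1}F(c,1)$. The equality in (\ref{col}) then gives
$$
F(c,k,1)\le(h_k-h_{k+1})F(c,1),
$$
so that $F(c,1)\le\prod_ih_{c_i}(1-r_{c_i})$ by induction. The same equality gives
$F(c,k)\le h_{k-1}F(c,1)$, which is trivial for $k=1$. These two estimates imply the lemma.
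\end{proof}

{\it Sufficiency.} Assume (\ref{div}), and fix $k<q$. For a finite set $J$ of letters, let
$\la_J$ be the random diagram with the Thoma distribution for the weight $(a_j)_{j\in J}$.
Its defects are taken with respect to this weight. Suppose that $\{1,\ldots,n\}$ is the
disjoint union of sets $J_i$. We can sample $t_n$ by first sampling independent diagrams
$\la_{J_i}$, and then choosing a Schur constituent $s_\la$ of $\prod_i s_{\la_{J_i}}$ with
probability proportional to its multiplicity times $s_\la(\om)$. By the
Littlewood--Richardson rule, $\ell_1+\ldots+\ell_k$ for a constituent is at most the sum of
these quantities for the factors. Hence $D_k(t_n)\ge\sum_iD_k(\la_{J_i})$. To prove that
$D_k(t)=\infty$ almost surely, it therefore suffices to find infinitely many disjoint sets
$J$ for which $\Prob(D_k(\la_J)>0)$ is bounded away from zero.

Suppose first that $a_j\ge k$ for all large $j$. By Lemma~\ref{l:full} and (\ref{div}),
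every letter begins a finite interval $J$ with $\Prob(\ell_1(\la_J)<|J|)\ge1/2$. If the
interval is far enough, then $\ell_1(\la_J)<|J|$ implies $D_k(\la_J)>0$. Otherwise, some
size $p<k$ occurs infinitely often. Let $J$ consist of $k+1$ letters of this size. Since
$h_{k+1}^p\le h_p^{k+1}$, the diagram $\la_J$ has more than $k$ columns with probability at
least $h_{k+1}(\om)^p/h_p(\om)^{k+1}>0$, and then $D_k(\la_J)>0$. Thus $M_\om$ is
nondegenerate.

Almost all ergodic components of $M_\om$ are then nondegenerate. By part (a),
$M_\om=\int M_{\om'}\,d\nu(\om')$ for a probability measure $\nu$ on the points of width $q$;
formula (\ref{fact}) shows that $\om'$ depends measurably on the component. Fix $m\ge2$. Take
a $2m$-splitting $b$ and a large $n$, and put
$$
f=\big(p_m-p_m(\om)h_1^m\big)^2,\qquad H=h_{b_{2m+1}}\cdots h_{b_n}.
$$
The function $fH$ belongs to the domain of $\ph_n$, and therefore
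$$
0=\frac{f(\om)H(\om)}{h_{a,n}(\om)}=\int\frac{f(\om')H(\om')}{h_{a,n}(\om')}\,d\nu(\om').
$$
Here $f(\om')\ge0$ and $H(\om')>0$. So $p_m(\om')=p_m(\om)$ for almost all $\om'$ and all $m$.
Hence $\nu$ is concentrated at $\om$, and $M_\om$ is ergodic. The same computation with a point
mass $\nu$ proves the uniqueness in part (a). \qed

\section{Arbitrary ergodic central measures}
\label{sec:cuts}

\subsection{Zero defects lead to independent groups of columns}

Let $M$ be an ergodic central measure on $T(a)$. We say that an integer $q\ge1$ is a
{\it cut} of $M$ if $D_q=0$. Put $q_0=0$, and let $q_1<q_2<\ldots$ be the cuts. If there are
finitely many of them, we complete the sequence with $\infty$. The columns with numbers
$q_{i-1}<k\le q_i$ form the $i$th {\it panel} of the tableau. It is a tableau with at most
$w_i=q_i-q_{i-1}$ columns, of the nonrandom weight
$$
a_j^{(i)}=\min\big(\max(a_j-q_{i-1},0),\,w_i\big).
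$$
We disregard the letters that do not occur in a panel.

\begin{definition}
An ergodic central measure on $T_w(c)$ is said to be

{\rm 1)} {\em of finite type} if all but finitely many $c_j$ are equal to $0$ or $w$; in this
case $T_w(c)$ is finite, and the measure is uniform on one tail class;

{\rm 2)} {\em of Thoma type} if it equals $M_\om$, where $\om$ has width $w$ and satisfies
{\rm(\ref{div})} for the positive terms of $c$;

{\rm 3)} {\em frozen} if $w=\infty$, infinitely many letters occur, and almost surely each
column contains all but finitely many of them.
\end{definition}

\begin{theorem}\label{th:cuts}
{\rm (a)} Under an ergodic central measure on $T(a)$, the panels are independent. The
distribution of each panel is of finite type, of Thoma type, or frozen. Only a last,
infinitely wide panel can be frozen, and then the positive terms of its weight tend to infinity.

{\rm (b)} Conversely, take any sequence $0=q_0<q_1<\ldots$ that is infinite or ends with
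$\infty$, and any ergodic central measures on the spaces $T_{w_i}(a^{(i)})$. Independent
samples of these measures, placed side by side, give an ergodic central measure on $T(a)$.
\end{theorem}

\begin{proof}
If $D_q(t)=0$, then the first $q$ columns of $t$ form a tableau of weight $\min(a_j,q)$, and
the other columns form a tableau of weight $\max(a_j-q,0)$. Conversely, take two tableaux
of these weights, the first with at most $q$ columns. They can be placed side by side,
since every letter of the second tableau occurs in the $q$th column of the first one.
Thus the set of tableaux with $D_{q_i}=0$ for all finite $q_i$ is the product of the spaces
$T_{w_i}(a^{(i)})$. Its tail relation is generated by the tail relations of the factors.

A product of ergodic central measures is central, and it is ergodic by Fubini's theorem
and the zero-one law. This proves (b). If $M$ is ergodic, then so is the distribution of
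each panel. Conditioning a panel on an event determined by the other panels gives a
central measure majorized by a multiple of this distribution, and hence equal to it. So
the panels are independent.

The defects of the $i$th panel are the numbers $D_{q_{i-1}+k}$, and they are positive for
$0<k<w_i$. A panel that is not of finite type has $w_i\ge2$ and infinitely many letters.
By Lemma~\ref{l:dich} below, either it is nondegenerate, or each of its columns contains
almost all of its letters. In the first case it is of Thoma type, by
Theorem~\ref{th:main}. In the second case $w_i$ must be infinite, since otherwise the panel
would be of finite type. So it is frozen, and its positive weights tend to infinity.
\end{proof}

\begin{corollary}\label{cor:complete}
Suppose that the sequence $a$ is bounded, or that it takes infinitely many values infinitely
often. Then the extreme traces on $\Hk_\Pi$ are exactly those given by
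Theorem~{\rm\ref{th:cuts}(b)} with panels of finite type and of Thoma type.
\end{corollary}

Indeed, for such $a$ no panel can have infinitely many positive weights tending to infinity.

\subsection{Finite positive defects lead to almost full columns}

We call a column {\it almost full} if it contains all but finitely many letters.

\begin{lemma}\label{l:dich}
Let $1\le a_j\le q$, and let $M$ be an ergodic central measure on $T_q(a)$ with $D_k>0$ for
$1\le k<q$. Then either $M$ is nondegenerate, or almost surely all columns are almost full.
\end{lemma}

\begin{proof}
It suffices to prove the following claim.

\smallskip
{\it Let $k<q$ and $D_k=\delta<\infty$. Suppose that the $k$th column is almost full, or that
$k\ge2$ and $D_{k-1}=\infty$. Then the $(k+1)$th column is almost full.}
\smallskip

Indeed, the claim applies to the least $k$ with $D_k<\infty$. It shows that the first $k+1$
columns are almost full. Then $D_{k+1}<\infty$, and we continue by induction.

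Suppose that the claim fails. By ergodicity, $n-\ell_{k+1}(t_n)\to\infty$ almost surely. Then
also $\ell_k(t_n)-\ell_{k+1}(t_n)\to\infty$. This is clear if the $k$th column is almost full.
In the other case it follows from the identity
$$
\ell_k-\ell_{k+1}=D_{k-1}-2D_k+D_{k+1}+\#\{j\le n:a_j=k\}.
$$
So there are $m$ and $\la\in\Y_m(a)$ such that
$$
\ph_m(\la)>0,\qquad D_k(\la)=\delta,\qquad D_i(\la)>0\ \mbox{ for }i\le k,\qquad
\ell_k(\la)>\ell_{k+1}(\la).
$$
We will show that the last unit of the defect can be postponed to an arbitrarily late time.

Write $\la=L|R$, where $L$ consists of the first $k$ columns. The diagram $R$ is nonempty,
since $\delta>0$. Let $R^-$ be $R$ without the last cell of its last row, and let $y$ be the
column of $\la$ containing this cell. Since $\ell_{k+1}(\la)=\ldots=\ell_y(\la)$, the
function $i\mapsto D_i(\la)$ is concave on $[k,y]$. So it is positive for all $1\le i<y$.
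Let $L^+$ range over the diagrams with at most $k$ columns obtained by adding a cell to $L$.
It follows that each $L^+|R^-$ belongs to $\Y_m(a)$ and has $k$th defect $\delta-1$.

Let $m<n<N$, and let $\La=L^*|R^*\in\Y_N(a)$ satisfy $D_k(\La)=\delta$ and
$\ell_1(R^*)\le N-n$. Put $b_j=\min(a_j,k)$ and $c_j=a_j-b_j$ for $m<j\le N$. Along a path from
$\la$ to $\La$ the $k$th defect is constant, so there are at most $K_{L^*/L,b}K_{R^*/R,c}$ such
paths. The inequality $h_{b_j}\le h_1h_{b_j-1}$ and (\ref{kostka}) give
$$
K_{L^*/L,b}\le\sum_{L^+}K_{L^*/L^+,\,b-\varepsilon_j}\quad\mbox{for every }j,\qquad
K_{R^*/R,c}\le K_{R^*/R^-,(1,c)}\le\sum_{j=n+1}^NK_{R^*/R^-,\,c+\varepsilon_j}.
$$
Hence the number of paths from $\la$ to $\La$ is at most
$$
\sum_{L^+}\sum_{j=n+1}^NK_{L^*/L^+,\,b-\varepsilon_j}\,K_{R^*/R^-,\,c+\varepsilon_j}.
$$
The two tableaux of each pair counted here can be placed side by side. Indeed, the
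difference $\ell_k-\ell_{k+1}$ is positive at the start and falls by at most one at step $j$.
At any other step $i$, the $(k+1)$th column can grow only if $c_i>0$, and then $b_i=k$, so
that the $k$th column grows too. We obtain distinct paths from the diagrams $L^+|R^-$ to $\La$,
all having $k$th defect $\delta-1$ at time $n$. Multiplying by $\ph_N(\La)$ and summing over
$\La$, we get
$$
\frac{1}{K_m^a(\la)}\,M\big(t_m=\la,\ \ell_{k+1}(t_N)\le N-n\big)\le M\big(D_k(t_n)<\delta\big).
$$
As $N\to\infty$, the left-hand side tends to $\ph_m(\la)>0$. The right-hand side tends to $0$
as $n\to\infty$, which is a contradiction.
\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{Explicit forms of the criterion}

By (\ref{ET}), we have $r_k\ge\alpha_1$. So {\it if $\alpha_1>0$, then $M_\om$ is ergodic for
every partition $\Pi$}. If $\alpha=0$, then differentiating (\ref{ET}) gives
$$
\gamma\le(k+1)r_k\le1 .
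$$
Hence, for $\alpha=0$ and $\gamma>0$, the measure $M_\om$ is ergodic if and only if
$\sum1/a_j=\infty$. The case $\gamma=1$ is that of the induced representation $I_\Pi$.
If $\sum1/a_j<\infty$, the faithful extreme traces correspond exactly to the points with
$\alpha_1>0$ that have $\gamma>0$ or infinitely many nonzero coordinates.

\medskip\noindent{\bf Example.}
Let $\alpha=0$ and $\beta_i=(1-x)x^{i-1}$, where $0<x<1$. Then
$r_k=(1-x)x^k/(1-x^{k+1})$, and the criterion reads $\sum x^{a_j}=\infty$. For
$a_j=[\log_2j]+1$, we obtain a factor if and only if $x\ge1/2$.

\subsection{Substitutional realization}

If $\sum\alpha_i=1$, the representation with spectral measure $M_\om$ can be realized by
substitutions, as asked in the inverse problem of \cite{TV}. For each block $B_j$
independently, choose a multiset $y_j$ of $a_j$ colors with probability
$\prod_{i\in y_j}\alpha_i/h_{a_j}(\om)$. The colorings of $\mathbb N$ with block contents
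$y=(y_j)$ form a compact subset $X_y^0$ of one $G_\Pi$-orbit $X_y$. Give $X_y$ the invariant
measure in which $X_y^0$ has mass one. Consider the direct integral of the spaces $L^2(X_y)$,
and the vector $\xi$ formed by the indicators of the sets $X_y^0$. Its matrix element at $g$ is
the probability that $g$ preserves the block contents of a random coloring from $X_y^0$. Since
$\chi_\om(g)$ is the probability that $g$ fixes a Bernoulli coloring with distribution $\alpha$,
this matrix element equals (\ref{sph}). So the required representation acts in the cyclic
hull of $\xi$.

\subsection{Partition into pairs}

Let all $a_j$ be equal to $2$. By Theorem~\ref{th:cuts}, the ergodic central measures form
two families. The first one consists of the measures $M_\om$ with $\om$ of width at least $3$.
In the second one, the first column contains all letters, and the other columns form a
standard tableau governed by an arbitrary Thoma measure. This second copy of $\Omega$ takes the
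place of the point $\beta_1=1$, at which $h_2$ vanishes.

\subsection{A frozen measure}

Let $a_j=j$. For $1\le i\le n$, let $\la_{n,i}$ be obtained from the staircase
$(n,n-1,\ldots,1)$ by moving the cell of the last row to the end of the row of length $i$; in
particular, $\la_{n,1}$ is the staircase itself. If $i\le n$, the only predecessor of
$\la_{n+1,i}$ in $\Y_n(a)$ is $\la_{n,i}$. The predecessors of $\la_{n+1,n+1}$ are
$\la_{n,1},\ldots,\la_{n,n}$. So the Markov chain with
$$
\Prob(\la_{n,i},\la_{n+1,i})=\Prob(\la_{n,i},\la_{n+1,n+1})=\frac12
$$
defines a central measure. It is ergodic by the zero-one law for independent coin tosses, and
all its defects are equal to $1$. Thus it has no cuts and is frozen.

\medskip\noindent{\bf Remark.}
A frozen measure has the finite invariants $D_1,D_2,\ldots$. We expect that they determine
it, but we have no proof. The description of frozen measures is all that is missing from the
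classification of the extreme traces on $\Hk_\Pi$ for an arbitrary partition into finite blocks.

\end{document}
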